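\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{restated}{Theorem}
\newenvironment{thm}[1]{\renewcommand\therestated{#1}\restated}{\endrestated}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\mfrak}{\mathfrak{m}}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}

\title{On the largest periodic orbits of polynomial maps}
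\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the exact maximal order of a periodic orbit of a set of integer polynomial maps on $\Z^n$, for $n=2$ and for all sufficiently large $n$. It is asymptotic to $6^nn!$.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{\unskip}
We determine the optimal universal bound for integral periodic orbits on affine spaces of large dimension. Let $S$ be any set of polynomial maps $\Z^n\to\Z^n$ with integer coefficients. Following Whang \cite{whang}, we call the orbit of a point under the monoid generated by $S$ \emph{periodic} if it is finite and every member of $S$ permutes it. Whang proved that such an orbit has at most $(2^{n(n+2)2^n}!)(3^{n(n+2)3^n}!)$ points, whatever $S$ may be, and he posed the problem of finding the largest order $B(n)$ that occurs. We solve this problem for all but finitely many $n$. Put $e_n=n-1$ for odd $n$ and $e_n=n-2$ for even $n$.

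\begin{theorem}\label{main}
For all sufficiently large $n$,
$$B(n)=2^{n+e_n}\left\lfloor\frac{3^n}{2^{e_n}}\right\rfloor n!.$$
In particular, $B(n)\sim 6^nn!$.
\end{theorem}

This is also the best constant in Whang's general bound \cite[Theorem 1.2]{whang} for endomorphisms of subschemes of $\mathbb A^n_\Z$, since an automorphism of the reduced subscheme defined by finitely many integral points extends to a polynomial map. For comparison, the largest finite subgroups of $\GL_n(\Z)$ have order $2^nn!$ for large $n$ (see \cite{gl}). Theorem \ref{main} follows at once from a description of all orders near the maximum.

\begin{theorem}\label{orders}
Let $n$ be sufficiently large. An integer greater than $6^nn!/2$ is the order of a periodic orbit in $\Z^n$ if and only if it equals $2^nn!\,k$, where $k\leq 3^n$ is a multiple of $2^{e_n}$.
\end{theorem}

The answer comes from the primes $2$ and $3$. Modulo $3$, an orbit this large splits into $k$ classes, each a regular orbit of the group of signed permutations. Modulo $2$ there are fewer classes, so they must be larger. They can be enlarged by using the maps $t\mapsto\pm t^{\pm1}$ on $2$-adic units, and we show that any such enlargement makes $k$ divisible by $2^{e_n}$.

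Orbits of a single map are well understood. Pezda found all cycle lengths in $\Z^2$, the largest being $24$ \cite{pezda1} (see also \cite{kang}), and later in $\Z^n$ for every $n$ \cite{pezda3}. Our constructions adapt his local-global principle for cycles \cite{pezda2} to group actions. Our upper bounds start from the action on tangent spaces modulo a prime, as in \cite{bl,ms,fakhruddin,bgt,whang}. That method says little about the power of $p$ contributed by a residue class modulo $p$, and most of our work goes into controlling it. One tool for this is a bound for $p$-groups (Lemma \ref{pgroup}) that builds on Thompson's replacement argument \cite{thompson}. The same local methods settle the case of the plane.

\begin{theorem}\label{plane}
We have $B(2)=192$.
\end{theorem}

The lower bound in Theorem \ref{main} holds for all $n\geq35$. The upper bound depends on the classification of finite simple groups, and we have not computed the dimension from which it holds. As $B(1)=2$, finitely many cases of the following remain open.

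\begin{question}
What is $B(n)$ for small $n\geq3$?
\end{question}

\section{Proofs of the main results}

Sections \ref{s:linear} and \ref{s:index} contain the finite group theory that we need. Sections \ref{s:local}--\ref{s:large} study orbits inside one residue class modulo $2$ or $3$. We construct orbits in Section \ref{s:construct}, and we prove Theorems \ref{orders} and \ref{plane} in Sections \ref{s:global} and \ref{s:plane}.

All groups are finite, and $p\in\{2,3\}$ unless we say otherwise. Outside Sections \ref{s:local}, \ref{s:construct} and \ref{s:plane}, the integer $n$ is sufficiently large. The letter $C$ denotes constants independent of $n$, which may change at each occurrence. All estimates $O(\cdot)$ and $o(\cdot)$ are uniform, given the constants in the hypotheses. We write $O_p(X)$ for the largest normal $p$-subgroup of $X$. If $X$ acts on a module $E$, then $X|_E$ is the induced group and $E^X$ is the set of fixed vectors.

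We use the standard facts on coprime action freely. In particular, $P=[P,Q]C_P(Q)$ and $[P,Q,Q]=[P,Q]$ when a $p'$-group $Q$ acts on a $p$-group $P$. A perfect group $Y$ is generated by its $p'$-elements, so also $[P,Y,Y]=[P,Y]$, and $Y$ acts trivially on any finite module whose composition factors are trivial.

\subsection{Large linear groups}\label{s:linear}
The \emph{natural module} of the alternating group $A_m$ is the nontrivial composition factor of $\F_p^m$. Its dimension is $m-2$ if $p\mid m$ and $m-1$ otherwise. Let $W_m=\{\pm1\}^m\rtimes S_m$ be the group of signed permutation matrices, and $W_m'$ its commutator subgroup. We quote the following results, with $m$ large throughout and $d$ large in (G2).

\begin{itemize}
\item[(G1)] (Collins \cite{collins}.) If $X\leq\GL_d(\overline\F_p)$, then $X/O_p(X)$ has a normal subgroup of index at most $C(d+2)!$ that is a central product of an abelian $p'$-group and quasisimple groups of Lie type in characteristic $p$.
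\item[(G2)] (Aschbacher \cite{aschbacher}, Liebeck \cite{liebeck}; see \cite[\S\S1.2, 5.2]{kl}.) An irreducible primitive group $X\leq\GL_d(p)$ preserves an extension field structure, or preserves a tensor decomposition (possibly permuting the factors), or normalizes an irreducible group of symplectic type and has order $d^{O(\log d)}$, or has order less than $p^{3d+1}$, or contains one of the classical groups $\SL_d(p)$, $\mathrm{Sp}_d(p)$, $\Omega^\epsilon_d(p)$, or satisfies $A_m\leq X\leq\pm S_m$ on the natural module.
\item[(G3)] (Feit--Tits \cite{ft} and Wagner; see \cite[\S5.3]{kl}, \cite[\S2.1]{gls}.) If $A_m$ is a section of $\GL_d(q)$, then $d\geq m-2$, and $d\geq m-1$ when $\gcd(m,q)=1$.
\item[(G4)] (James \cite{james}.) An irreducible $\F_pA_m$-module of dimension at most $m^2/5$ is trivial or natural.
\end{itemize}

For a subgroup of $X$, multiply the orders of those composition factors that are neither of order $p$ nor of Lie type in characteristic $p$. Let $\alpha(X)$ be the maximum of this product over all subgroups of $X$. Then $\alpha$ does not increase on passing to sections, and $\alpha(X)\leq\alpha(X_1)\alpha(X/X_1)$ for $X_1\trianglelefteq X$. Moreover,
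\begin{equation}\label{alpha}
\alpha(X)\leq|X|\leq|X|_p^3\,\alpha(X)\qquad\text{and}\qquad\alpha(\GL_d(p^f))\leq C^{fd}d!,
\end{equation}
where $|X|_p$ is the $p$-part of $|X|$. Indeed, $|S|\leq|S|_p^3$ for simple groups $S$ of Lie type in characteristic $p$. The last inequality follows from (G1), since for $X\leq\GL_d(p^f)$ the group $X/O_p(X)$ embeds in $\GL_d(p^f)$, whose abelian $p'$-subgroups have order less than $p^{fd}$.

\begin{lemma}\label{bochert}
A subgroup $K\leq S_d$ of index at most $C^n$ preserves a partition into $b=O(n/\log n)$ sets $B_i$ such that $\prod\Alt(B_i)\leq K$.
\end{lemma}

\begin{proof}
The $3$-cycles in $K$ generate a normal subgroup $\prod\Alt(B_i)$ with orbits $B_i$. If $\Sigma$ is a transversal of these orbits, then $K\cap\Sym(\Sigma)$ contains no $3$-cycle. By Bochert's argument \cite[proof of Theorem 3.3B]{dm}, its index in $\Sym(\Sigma)$ is at least $\lceil b/2\rceil!$. Hence $\lceil b/2\rceil!\leq C^n$.
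\end{proof}

\begin{definition}
An $\F_pJ$-module $D$ is a \emph{giant of degree $m$} if either $D$ is the natural module and $A_m\leq J|_D\leq\pm S_m$, or $p=3$, $D=\F_3^m$ and $W_m'\leq J|_D\leq W_m$.
\end{definition}

\begin{proposition}\label{structure}
Let $J$ act on an $\F_p$-space $V$ of dimension at most $n$, the kernel being a $p$-group. Suppose that $\alpha(J)\geq n!/C^n$ and that $J|_V$ has order at most $C^{n^2/\log n}$. Then $J$ has a normal subgroup $J^0\geq O_p(J)$ of index at most $n$, and $V$ has a $J^0$-composition series, with the following properties.
\begin{enumerate}
\item The factors include giants $D_1,\dots,D_r$ of degrees $m_i\geq n/\sqrt{\log n}$ with $\sum\dim D_i=n-o(n)$.
\item The largest perfect subgroup $L_i$ of $J^0$ acting trivially on all factors other than $D_i$ induces $A_{m_i}$ or $W_{m_i}'$ on $D_i$, according to the type of $D_i$.
\end{enumerate}
\end{proposition}

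\begin{proof}
Let $J'\trianglelefteq J$ have index at most $n$, and let $E$ be a $J'$-subquotient of $V$ of dimension $d$. Then $\alpha(J)\leq C^n(n-d)!\,\alpha(J'|_E)$ by \eqref{alpha}, so
\begin{equation}\label{subquotient}
\alpha(J'|_E)\geq d!/C^n.
\end{equation}
Put $\lambda=\log\log\log n$. Let the $J$-composition factors of $V$ of dimension at least $n/\lambda$ have total dimension $n-s$. By \eqref{alpha} we have $\alpha(J)\leq C^nn^n\lambda^{-s}$, so $s=o(n)$.

Let $E$ be one of these factors, of dimension $d$. Choose a decomposition $E=E_1\oplus\dots\oplus E_t$ permuted by $J$, with $t$ maximal. If the summands are lines, which we call the monomial case, then $p=3$, and $J$ permutes the lines through a transitive subgroup of $S_d$ of index at most $C^n$. In that case we replace the decomposition by the coarser one given by Lemma \ref{bochert}. In either case the summands now have a common dimension $f\geq2$, and $d!/C^n\leq\alpha(J|_E)\leq C^n(f!)^t\,t!$. Hence $t^{d-t}\leq C^n$, so that
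$$t\leq C^\lambda=(\log\log n)^{O(1)}\qquad\text{and}\qquad f\geq n/(\log\log n)^{O(1)}.$$
Let $J^0$ be the subgroup preserving every summand of every such $E$. It is normal, contains $O_p(J)$, and has index at most $n$. We show that each summand, say $E_1$, is a giant for $J^0$.

Outside the monomial case, the stabilizer of $E_1$ in $J$ induces an irreducible primitive group $X$ on $E_1$. We have $|X|=2^{o(f^2)}$ by hypothesis, and $\alpha(X)\geq f^{(1-o(1))f}$ by \eqref{subquotient}. The first four alternatives in (G2) give $\alpha(X)\leq C^ff^{f/2}$, and the fifth gives $|X|\geq2^{f^2/3}$. So $A_m\leq X\leq\pm S_m$. The normal subgroup $J^0|_{E_1}$ is not scalar, so it contains $A_m$.

In the monomial case, the largest perfect subgroup $X$ of $J^0|_{E_1}$ lies in $W_f'$ and maps onto $A_f$. If $X$ contains a nonscalar diagonal matrix, then $X=W_f'$. Otherwise $X$ is $A_f$ or its double cover. The stabilizer in $X$ of a coordinate line is then perfect, so after changing signs of basis vectors $X$ consists of permutation matrices. Its fixed line is $J^0$-invariant. By Clifford's theorem $E$ is a sum of $J^0$-invariant lines, which is absurd. This proves (1).

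By \eqref{alpha}, the kernel of $J^0$ on the factors other than $D_i$ induces on $D_i$ a normal subgroup of $J^0|_{D_i}$ of order at least $(\dim D_i)!/C^n>2^n$. Such a subgroup contains $A_{m_i}$ or $W_{m_i}'$, respectively. This gives (2).
\end{proof}

\subsection{Subgroups of exponential index}\label{s:index}
Fix a threshold $\theta$ with $n/(\log n)^{2/3}\leq\theta\leq n/2$. Call a group \emph{thin} if it has no section $A_j$ with $j\geq\theta$. Subgroups, quotients and extensions of thin groups are thin. Let $X^\#$ be the smallest normal subgroup of $X$ with thin quotient. Then $(X^\#)^\#=X^\#$, and the operation $\#$ respects inclusions and surjections.

\begin{lemma}\label{simple}
If a simple group $S$ has a subgroup of index at most $3^n$ with an alternating composition factor of degree at least $0.7n$, then $S$ is alternating.
\end{lemma}

\begin{proof}
Let $S$ be a counterexample of least order. By (G3), $S$ is classical of dimension $d\geq0.7n-2$, with field parameter $q$ say, so $|S|\geq q^{d^2/3}$. Let $S_1$ be a maximal subgroup containing the given subgroup. Intersecting the latter with a composition series of $S_1$, we find a composition factor of $S_1$ that satisfies the hypothesis. By minimality this factor is $A_M$ with $M\geq0.7n$. By Aschbacher's theorem \cite{aschbacher,kl}, a maximal subgroup with such a factor is almost simple, or is the stabilizer of a direct sum or tensor decomposition with $M$ parts. Thus $|S_1|\leq(d+2)!\,q^{O(d^2/M)}$ and $[S:S_1]\geq2^{d^2/4}>3^n$, a contradiction.
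\end{proof}

The next result will carry information from one prime to the other.

\begin{proposition}\label{transfer}
Let $J\leq X_0\leq X$ with $[X:X_0]\leq3^n$ and $[X:J]\leq6^n$. Suppose that exactly one factor in a composition series of $X_0$ is not thin, and that it is $A_M$ with $M\geq0.7n$. Suppose that $J$ normalizes a thin subgroup $R\leq X$ with $[R,J^\#]\not\leq X_0$. Then there are a prime $q$ and an integer $d$ such that $q^d$ divides $[X:X_0]$ and $A_M$ is a section of $\GL_d(q)$.
\end{proposition}

\begin{proof}
Put $R_1=[R,J^\#]$ and $L=R_1J^\#=(RJ)^\#$, so that $L^\#=L$. We may assume that $X=\langle X_0,L\rangle$. Choose a maximal subgroup $X_1\geq X_0$ of $X$, and pass to the primitive group induced on $X/X_1$, keeping the notation. Then $R_1\neq1$. Since $R_1$ is thin and $L^\#=L$, we have $J^\#\neq1$. Hence $A_M$ is still a composition factor of $X_0$. If the socle of $X$ is abelian, of order $q^d$, then $[X:X_1]=q^d$ and $X_1\leq\GL_d(q)$, and we are done.

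Suppose that the socle is $S^t$ with $S$ nonabelian simple. By the O'Nan--Scott theorem \cite[Chapter 4]{dm} the degree is at least $5^t$, so $t<M$. As $\Out(S)$ is solvable, $X/S^t\leq\Out(S)\wr S_t$ has no section $A_M$. The image of $X_0$ in $X/S^t$ is therefore thin, so $J^\#\leq S^t$ and then $L\leq S^t$.

Choose a projection $\pi:S^t\to S$ with $\pi(R_1)\neq1$. As before $\pi(J^\#)\neq1$, so $\pi(X_0\cap S^t)$ has $A_M$ as a composition factor. By Lemma \ref{simple}, $S$ is alternating. Apply Lemma \ref{bochert} to $K=\pi(LJ\cap S^t)$. Since $b<\theta$, the group $K^\#$ is the product of the simple groups $\Alt(B_i)$ with $|B_i|\geq\theta$. Its normal subgroup $\pi(L)$ is a product of some of them, and so cannot have the nontrivial thin normal subgroup $\pi(R_1)$.
\end{proof}

\subsection{Configurations of $p$-adic points}\label{s:local}
For any prime $p$, a \emph{$p$-adic system of level $k\geq1$} is a pair $(H,\Delta)$ of the following kind. The set $\Delta\subset\Z_p^n$ is finite, with a base point $x$, and its points are congruent modulo $p^k$. The group $H\leq\Sym(\Delta)$ consists of restrictions of polynomial maps over $\Z_p$. The level is $1$ if it is not mentioned. For $j\leq k$ put
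$$T_j(\Delta)=\{v\in(\Z/p^j)^n: df_x(v)=0\text{ for all $f\in\Z_p[x_1,\dots,x_n]$ vanishing on $\Delta$}\}$$
and $V=V(\Delta)=T_1(\Delta)$. Derivatives modulo $p^k$ are the same at all points of $\Delta$. So if $F$ represents $g\in H$, then $dF_x$ preserves $T_j$, its restriction depends only on $g$, and we obtain an action of $H$ on $T_j$. For $i\leq j$, multiplication by $p^{j-i}$ identifies $T_i$ with the $p^i$-torsion $T_j[p^i]$. In particular, every composition factor of $T_j$ occurs in $V$. If $y,y'\in\Delta$ and $y'-y=p^av$ with $a\geq k$ and $v\in\Z_p^n$, then Taylor's formula gives
\begin{equation}\label{taylor}
v\bmod p^k\in T_k\qquad\text{and}\qquad gy'-gy\equiv p^a\,g(v)\pmod{p^{a+k}}.
\end{equation}

Let $\Delta_j$ be the set of points of $\Delta$ congruent to $x$ modulo $p^j$, and let $H^{(j)}$ be its stabilizer in $H$. This induces a system of level $j$, whose modules $T_i(\Delta_j)$, $i\leq k$, are submodules of those of $\Delta$. By \eqref{taylor},
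$$c_j(g)=p^{-j}(gx-x)\bmod p$$
is a cocycle $H^{(j)}\to V(\Delta_j)$. It defines the \emph{affine action} $v\mapsto gv+c_j(g)$, in which the stabilizer of $0$ is $H^{(j+1)}$. We write $Z$ for the pointwise stabilizer of $\Delta_7$.

Part (1) of the next lemma is a standard computation for cycles (see e.g.~\cite{kang}), and part (2) goes back to \cite{bl}. We write $\Phi_\ell(t)=1+t+\dots+t^{\ell-1}$.

\begin{lemma}\label{displacement}
Let $(H,\Delta)$ have level $k$, and let $N$ be the kernel of $H$ on $V$.
\begin{enumerate}
\item If $g\in H$ has prime order $\ell$, then $\Phi_\ell(g)v=0$ for some $v\in T_k$ of order $p^k$.
\item $N$ is a $p$-group.
\item Let $k\geq2$. Then $H$ acts faithfully on $T_2$. If $p=3$ then $N=1$, and if $p=2$ then $N$ is elementary abelian of order at most $2^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $y$ with $gy\neq y$ and write $gy-y=p^av$ with $v$ primitive. Applying \eqref{taylor} to $\sum_{i<\ell}(g^{i+1}y-g^iy)=0$ gives (1). This implies (2) and the faithfulness in (3). An element $g\in N$ fixes $T_2[p]\supseteq pT_2$, so $p(g-1)=(g-1)^2=0$ on $T_2$, and $g^p=1$. If $p=3$, then $\Phi_3(g)=3$ on $T_2$, so $g=1$ by (1).

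Let $p=2$, and translate so that $x=0$. The coordinates $x_i$ generate an $H$-stable local subalgebra $\Acal\subseteq\Z_2^\Delta$ with maximal ideal $\mfrak$, and $V$ is dual to $\Acal/(\Z_2+\mfrak^2)$. For $g\in N$, the function $x_i\circ g-x_i$ lies in $\Z_2+\mfrak^2$. Its values are divisible by $4$, so it lies in $\mfrak^2$. The algebra $\Acal'=\Z_2[x_1/2,\dots,x_n/2]$ is generated by $\mfrak/2$, so it is $H$-stable and $\mfrak^2\subseteq4\Acal'$. Thus the commuting idempotents $(1-g)/2$, $g\in N$, preserve $\Acal'$, which is therefore spanned by eigenvectors of $N$. Now $\Acal'$ is local with $n$ generators. By Nakayama's lemma it is generated by $n$ eigenvectors, so $|N|\leq2^n$.
\end{proof}

\begin{lemma}\label{pgroup}
Let a $p$-group $P$ act on a finite abelian group $T$, with $(g-1)^6T\neq0$ for all $g\neq1$. Then $|P|\leq|T|^2$.
\end{lemma}

\begin{proof}
Let $E$ be a maximal abelian normal subgroup of $P$, so that $C_P(E)=E$. Let $R\subseteq\End(T)$ be the commutative ring generated by $E$. We first follow Thompson's replacement argument. Consider pairs of additive subgroups $I\leq R$ and $U\leq T$ with $IU=0$ and $[R:I]=|U|$, such as $(R,0)$. Choose one with $U$ maximal. For $v\in T$, the subgroups $\{u\in I:uv\in U\}$ and $U+Iv$ form another such pair, because $R$ is commutative. Hence $IT\subseteq U$. Thus $I^2=0$ and $[R:I]\leq|T|$. Distinct elements of $E$ are distinct modulo $I$, so $|E|\leq|T|$.

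Choose normal subgroups $1=E_0<\dots<E_r=E$ of $P$ with $E_i=\langle E_{i-1},a_i\rangle$ of order $p^i$. The map $g\mapsto a_i^{-1}a_i^g$ is a homomorphism $C_P(E_{i-1})\to E_{i-1}$ with kernel $C_P(E_i)$. If $F_i$ is its image, then $\prod|F_i|=[P:E]$. Suppose that this exceeds $|T|$. Then there are distinct tuples $(f_i),(f_i')\in\prod F_i$ such that $u=\sum a_i(f_i-f_i')\in I$. Let $i$ be the last index with $f=f_i/f_i'\neq1$, and choose $g\in C_P(E_{i-1})$ with $a_i^g=a_if$. Then
$$u^g-u=a_if_i'(f-1)^2.$$
As $u$ and $u^g$ commute and have square zero, $(u^g-u)^3=0$. So $(f-1)^6=0$, a contradiction.
\end{proof}

\begin{lemma}\label{relative}
Let $(H,\Delta)$ be a system, $Q\leq H^{(7)}$ an abelian $p'$-group, and $f=\dim V^Q$. If $p=2$, suppose that $[V,Q]$ is a sum of $b$ pairwise nonisomorphic irreducible modules. If $p=3$, put $b=0$. Let $K\leq C_H(Q)$ act trivially on $[V,Q]$. Then the Sylow $p$-subgroups of $(K\cap H^{(7)})/(K\cap Z)$ have order at most $2^bp^{14f}$, and
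$$[K:K\cap Z]\leq C^{f+b}\alpha(K).$$
\end{lemma}

\begin{proof}
Let $j\leq6$. The cocycle $c_j$ vanishes on $Q$, so it maps $K\cap H^{(j)}$ into $V^Q$. Hence $[K:K\cap H^{(7)}]\leq p^{6f}$. By \eqref{alpha}, it remains to bound a Sylow subgroup $P$ as stated. Write $T_j=T_j(\Delta_7)$.

If $p=3$, then $\Phi_3(g)=3$ on $[T_2,Q]$ for all $g\in P$, as in Lemma \ref{displacement}. If $p=2$, then each of the at most $b$ isotypic components of $[T_2,Q]$ is cyclic over an unramified extension $\Ocal$ of $\Z_2$. On a component of exponent $4$, the group $P$ acts through the elementary abelian group $(1+2\Ocal)/(1+4\Ocal)$. Passing to a subgroup of index at most $2^b$, we may assume that no element of $P$ acts as $-1$ on such a component. For both primes, $\Phi_p(g)$ now kills no element of order $p^2$ in $[T_2,Q]$, and hence none of order $p^7$ in $[T_7,Q]$.

By Lemma \ref{displacement}(1), if $g\in P$ has order $p$, then $\Phi_p(g)$ kills an element of order $p^7$ in $T_7^Q$. As $p^6$ lies in the ideal $(\Phi_p(t),(t-1)^6)$, we get $(g-1)^6T_7^Q\neq0$. The same follows for every $g\neq1$ by taking a power. Lemma \ref{pgroup} gives $|P|\leq|T_7^Q|^2\leq p^{14f}$.
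\end{proof}

\subsection{Alternating groups on a class modulo $p^2$}\label{s:alt}
Let $m\geq7$ be prime to $6$, so that $\F_p^m=D\oplus\F_p$ with $D$ the natural module of $A_m$. By Shapiro's lemma, $H^1(A_m,\F_p^m\otimes\F_p^m)=0$. Hence $H^1$ vanishes on $\F_p$, $D$ and $\End(D)$, and every $\F_pA_m$-module whose composition factors are trivial or natural is semisimple. Since $A_m$ has $1$, $2$ and $5$ orbits on points, pairs and triples, $\Hom_{A_m}(D,\End(D))$ has dimension $1$.

\begin{definition}
Let $(H,\Delta)$ be a system. A perfect subgroup $Y\leq H$ is \emph{standard of degree $m$} if $Y/O_p(Y)\cong A_m$, where $m\geq n^{2/3}$ is prime to $6$, and one $Y$-composition factor of $V$ is natural while all others are trivial.
\end{definition}

\begin{proposition}\label{rigid}
Let $Y\leq H^{(3)}$ be standard, and let $R\leq H^{(2)}$ be a $p$-subgroup normalized by $Y$.
\begin{enumerate}
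\item If $p=3$, then $[R,Y]$ fixes $\Delta_2$ pointwise.
\item If $p=2$, then at most one $Y$-composition factor between $R$ and the pointwise stabilizer of $\Delta_3$ in $R$ is nontrivial, and such a factor is natural.
\end{enumerate}
\end{proposition}

\begin{proof}
If $Y$ acts trivially on $\Delta_2$, so does $[R,Y]$, and we are done. Otherwise its image in $\Sym(\Delta_2)$ is standard, by Lemma \ref{displacement}(2). Since $[R,Y,Y]=[R,Y]$, we may replace $(H,\Delta)$ by the system that $[R,Y]Y$ induces on $\Delta_2$, and $R$ by $P=O_p(H)$. Now the level is $2$, the group $H$ is perfect, and $H/P\cong A_m$.

\emph{Step 1: the chief factors of $H$ in $P$ are trivial or natural.} For those in the kernel $N$ on $V$, this follows from Lemma \ref{displacement}(3) and (G4). Those in $P/N$ are subquotients of modules $\Hom(E,E')$, where $E$ and $E'$ are factors at different positions in a composition series of $V$. One of $E,E'$ is trivial.

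\emph{Step 2: disjoint supports.} Choose commuting elements $\sigma_1,\sigma_2,\sigma_3\in Y$ of order $5$ that lift disjoint $5$-cycles. By Sylow's theorem they generate conjugate subgroups of $Y$. The group $X_i=[P,\sigma_i]\langle\sigma_i\rangle$ is generated by the $P$-conjugates of $\sigma_i$. We claim that for $i\neq j$ the groups $X_i$ and $X_j$ commute, and that on each module $T_k$ of the system
\begin{equation}\label{disjoint}
(g_i-1)(g_j-1)=0\qquad(g_i\in X_i,\ g_j\in X_j).
\end{equation}
The operator $(\sigma_i-1)(\sigma_j-1)$ kills the trivial and natural modules. By Step 1 and coprimality, it kills the Frattini quotient of $[P,\sigma_i]$, on which $\sigma_i-1$ is invertible. So $\sigma_j$ centralizes $[P,\sigma_i]$. The latter is normal in $P$, so $X_j$ centralizes it too. By symmetry, $X_i$ and $X_j$ commute. Coprimality now gives \eqref{disjoint} when $g_i$ and $g_j$ are $P$-conjugates of $\sigma_i$ and $\sigma_j$, and the general case follows.

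\emph{Step 3: the module $T=T_2$.} Put $U=[T,H]$, $U_0=U^H$ and $\bar U=U/U_0$. As $H$ is perfect, $\bar U$ has no nonzero trivial submodule or quotient. We claim that
\begin{equation}\label{layers}
\bar U[p]=p\bar U\cong D\cong\bar U/p\bar U.
\end{equation}
Lemma \ref{displacement}(1) for $\sigma_1$ shows that $p\bar U\neq0$. This is both a submodule and a quotient of $\bar U$, and it has at most one natural factor because $pT\subseteq T[p]\cong V$. So $\bar U/\bar U[p]\cong p\bar U\cong D$. As $T$ has at most two natural factors, $H$ acts trivially on $F=\bar U[p]/p\bar U$. We must show that $F=0$.

By the semisimplicity noted above, $[\bar U/p\bar U,P]=F$. The group $P$ acts on $\bar U/p\bar U$ through a submodule of $\Hom(D,F)$. This submodule is a sum of natural modules, so it is generated by the conjugates of the image of $[P,\sigma_2]$. Since $H$ acts trivially on $F$, we get
$$\bar U[p]=p\bar U+[\bar U,[P,\sigma_2]].$$
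By \eqref{disjoint}, $[P,\sigma_1]$ acts trivially on $\bar U[p]$. But $P$ acts on $\bar U[p]$ through a submodule of $\Hom(F,D)$. That submodule is centralized by $\sigma_1$, so it is zero. Thus $\bar U[p]$ is a semisimple $\F_pA_m$-module, and $F=0$.

Put $U_1=pU+U_0$. By \eqref{layers}, $U_1=\{u\in U:pu\in U_0\}$. For $g\in P$, the operator $g-1$ maps each term of $T\supseteq U\supseteq U_1\supseteq U_0\supseteq0$ into the next.

\emph{Step 4: the case $p=3$.} The conjugates of $\sigma_1$ generate $Y$, so it suffices to show that $[P,\sigma_1]=1$. If not, choose $g_1\in[P,\sigma_1]$ not commuting with $\sigma_1$, and $Y$-conjugates $g_2\in X_2$ and $g_3\in X_3$ of $g_1$. Then $g=g_1g_2g_3\neq1$. The group $P$ acts trivially on the factors of $V\supseteq[V,H]\supseteq[V,H]^H\supseteq0$, so $g$ has order $3$ by Lemma \ref{displacement}(3). Hence there is $v\in T$ with
$$(g-1)^2v=-3gv\neq0.$$
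Then $3v\in U_1$, so $3(v-u)\in U_0$ for some $u\in U$. It follows that $(g-1)(v-u)$ is killed by $3$ and lies in $U_1$. So $(g-1)^2v\in U_0$, that is, $3v\in U_0$. Therefore $(h-1)v\in U_1$ for all $h\in H$. Consequently $(g_1-1)^2hv$ lies in $U_0$ and is independent of $h$, which shows that $(g_i-1)^2v=(g_1-1)^2v$ for each $i$. By \eqref{disjoint},
$$(g-1)^2v=\sum_{i=1}^3(g_i-1)^2v=(g_1-1)^2(3v)=0,$$
a contradiction.

\emph{Step 5: the case $p=2$.} Let $P_0$ be the kernel of $P$ on $\bar U$. By \eqref{layers}, $P/P_0$ embeds in $\End(D)$. It is semisimple by Step 1, so it has at most one natural factor. It remains to show that $[P_0,Y]$ fixes $\Delta_3$ pointwise.

We first prove this with $P_1=P_0\cap H^{(3)}$ in place of $P_0$. Suppose that $[P_1,\sigma_1]$ acts nontrivially on $\Delta_3$, and let $g$ be an involution that it induces there. Steps 1--3 apply to the system of level $3$ induced by $[P_1,Y]Y$ on $\Delta_3$, and we mark its objects with primes. We have $g\in X_1'$ and $(g-1)U'\subseteq U_0\cap U'=U_0'$. Choose $v_0\in T_3(\Delta_3)$ of order $8$ with $gv_0=-v_0$. Then $v=(1-g)v_0$ has order $4$, lies in $T_3(\Delta_3)[4]=T'$, satisfies $gv=-v$, and is fixed by $X_2'$ by \eqref{disjoint}.

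Choose $\tau\in Y$ with $\tau^{-1}g\tau\in X_2'$, and put $w=v-\tau v\in U'$. Then $(g-1)w=-2v$. Hence $2v\in U_0'$, so $2w=0$ and $w\in2U'+U_0'$. But $2(g-1)=-(g-1)^2$ kills $U'$. So $(g-1)w=0$, contradicting $2v\neq0$. Thus $[P_1,Y]$ fixes $\Delta_3$ pointwise.

Now consider the cocycle $c:H\to T$ given by $c(g)=(gx-x)/4$ modulo $4$. It takes values in $U$, since $H$ is perfect. It therefore induces an equivariant homomorphism $\bar c:P_0\to\bar U$. Let $P_2=\bar c^{\,-1}(\bar U[2])$. The cocycle $2c$ vanishes exactly on $H^{(3)}\geq Y$, and it restricts to a $Y$-invariant homomorphism $P_2\to U_0$. So $[P_2,Y]\leq P_1$, and $[P_2,Y]=[P_2,Y,Y]$ fixes $\Delta_3$ pointwise. In particular $Y$ acts trivially on $\bar c(P_2)=\bar c(P_0)\cap\bar U[2]$, which is therefore zero. Hence $\bar c=0$ and $P_2=P_0$, as required.
\end{proof}

\subsection{Large $p$-adic orbits}\label{s:large}
Call a system $(H,\Delta)$ \emph{large} if $H$ is transitive and $|\Delta|\geq n!/2$. We fix a large system and put $P=O_p(H)$.

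\begin{lemma}\label{tame}
Let $J\leq H$ have index at most $C^n$.
\begin{enumerate}
\item We have $\dim V(\Delta_7)=n-O(n/\log n)$, and every alternating section of the stabilizer $H_x$ has degree $O(n/\log n)$.
\item Proposition \ref{structure} applies to the action of $J$ on $V$.
\item There are standard subgroups $Y_j\leq J\cap H^{(7)}$ of degrees $l_j\geq n/(2\sqrt{\log n})$, and commuting $p'$-elements $\gamma_j\in Y_j$, such that the group $Q$ generated by the $\gamma_j$ satisfies
$$[V,Q]=\bigoplus_j[V,\gamma_j],\qquad\dim[V,\gamma_j]=l_j-1,\qquad\dim V^Q=o(n).$$
The module $[V,Q]$ is a sum of $o(n)$ pairwise nonisomorphic irreducible modules, and $[C_P(Q):C_P(Q)\cap Z]=2^{o(n)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar H=H^{(7)}/Z$. Lemma \ref{relative} with $Q=1$ gives $|\bar H|_p\leq C^n$. By \eqref{alpha} and Lemma \ref{displacement}(2),
$$n!/C^n\leq|\Delta_7|\leq|\bar H|\leq C^n\alpha(\bar H)\leq C^n(\dim V(\Delta_7))!.$$
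This gives the dimension in (1), and also $[H_x:Z]\leq C^n$. The group $Z$ acts trivially on $V(\Delta_7)$, so its kernel on $V/V(\Delta_7)$ is a $p$-group. By (G3), the rest of (1) follows. It also follows that $Z|_V$, and hence $H|_V$, has order at most $C^{n^2/\log n}$. The image of $J\cap H^{(7)}$ in $\bar H$ has order at least $n!/C^n$ and $p$-part at most $C^n$. So $\alpha(J)\geq n!/C^n$, which proves (2).

Apply Proposition \ref{structure} to $J'=J\cap H^{(7)}$. For each $j$ choose $l_j$ prime to $6$ with $m_j-3\leq l_j\leq m_j$. Let $Y_j$ be the largest perfect subgroup of the preimage of $A_{l_j}$ in $L_j$, and let $\gamma_j\in Y_j$ be a lift of order $l_j$ of an $l_j$-cycle. The $\gamma_j$ commute modulo $O_p(J')$. By Hall's theorem, they commute after each $Y_j$ is conjugated by a suitable element of $O_p(J')$. The module $[V,\gamma_j]$ is isomorphic to $\F_p[t]/(1+t+\dots+t^{l_j-1})$, and the other $\gamma_i$ act trivially on it. The polynomial here is squarefree, so it has $O(l_j/\log l_j)$ irreducible factors. Finally, the $p$-group $C_P(Q)$ acts trivially on $[V,Q]$ by Schur's lemma, so Lemma \ref{relative} applies to it.
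\end{proof}

From now on $H^0$, $D_i$, $m_i$ and $L_i$ are given by Proposition \ref{structure} for $H$ itself. Put
$$d_i=\dim D_i,\qquad s=n-\sum d_i=o(n),\qquad\mu=\frac{n!}{s!\prod d_i!}.$$
There are $O(\sqrt{\log n})$ giants $D_i$. By Stirling's formula, for any constant $\kappa\geq1$,
\begin{equation}\label{entropy}
\mu\leq2^{o(n)}\kappa^n\quad\text{implies}\quad\max d_i\geq n/\kappa-o(n).
\end{equation}

Let $V'/V''$ be a factor of the $H^0$-composition series. In the affine action on $V$, the stabilizer of $V'$ in $P$ acts on $V'/V''$ by translations, and the kernel is the stabilizer of $V''$ in $P$. Suppose that $V'/V''=D_i$. The perfect group $L_i$ has trivial affine action on $V/V'$, so it stabilizes $V'$, and the translations in question form an $L_i$-submodule of $D_i$. This submodule is $0$ or $D_i$. In the second case we call $D_i$ \emph{translated}. If $a$ is the total dimension of the translated giants, then
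\begin{equation}\label{translations}
[P:P\cap H^{(2)}]=p^{a+o(n)}.
\end{equation}

\begin{proposition}\label{count}
With this notation, the following hold.
\begin{enumerate}
\item There is an integer $h\geq1$ such that $|Px|\prod|A_{m_i}|$ divides $h|\Delta|$ and
$$h\mu\,|\Delta|\leq2^{o(n)}(p-1)^n\,n!\,|Px|.$$
\item If $p=2$ then $|Px|\leq4^{n+o(n)}$. If $p=3$ then $|Px|=3^{a+o(n)}$.
\item If $\{p,\ell\}=\{2,3\}$, then $|O_\ell(H)|\leq2^{o(n)}(p-1)^n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $Y_j$, $\gamma_j$ and $Q$ from Lemma \ref{tame} with $J=H$. Each $Y_j$ lies in $H^0$, because $[H:H^0]\leq n$. Discard those $Y_j$ whose natural factor lies in none of the $D_i$. This increases $\dim V^Q$ by at most $s$, so the conclusions of the lemma persist.

(1) Let $K$ be the kernel of $H^0$ on $\bigoplus D_i$. Then $[K,Q]\leq P$, so $K=PC_K(Q)$. Each space $[V,\gamma_j]$ is stable under $C_K(Q)$ and injects into some $D_i$, so $C_K(Q)$ acts trivially on it. Also $\alpha(K)\leq C^ss!$. Lemma \ref{relative} now gives $|Kx|\leq2^{o(n)}s!\,|Px|$. Let $h$ be the order of the image of $H^0_x$ in $H^0/K$. Then $h|H^0x|=|H^0/K|\,|Kx|$, and $|\Delta|/|H^0x|$ is an integer not exceeding $n$. The group $H^0/K$ contains $\prod A_{m_i}$ and has order at most $2^{o(n)}(p-1)^n\prod d_i!$. Both assertions follow.

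(2) Choose a $Q$-invariant subnormal series from $P\cap Z$ to $R=P\cap H^{(2)}$ with elementary abelian factors, and let $E$ be the direct sum of the factors. By coprimality and Lemma \ref{tame}, $|E^Q|=[C_R(Q):C_R(Q)\cap Z]=2^{o(n)}$. Apply Proposition \ref{rigid} to $R$ and $Y_j$. By the Jordan--H\"older theorem, $[E,\gamma_j]=0$ if $p=3$, and $\dim[E,\gamma_j]\leq l_j-1$ if $p=2$. Hence $|Rx|\leq|E|$ is at most $2^{o(n)}$ or $2^{n+o(n)}$, respectively. Now use \eqref{translations}.

(3) The group $O_\ell(H^0)$ acts faithfully on the sum of the composition factors of $V$. It acts on each $D_i$ by diagonal matrices, and on the rest through an $\ell$-subgroup of $\GL_s(p)$, which has order at most $C^s$.
\end{proof}

At the prime $3$ we can remove the error terms.

\begin{proposition}\label{exact}
Suppose that $p=3$, $|\Delta|>2^nn!/2$ and $a<0.6n$. Then $H\cong W_n$ and $|\Delta|=2^nn!$.
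\end{proposition}

\begin{proof}
By Proposition \ref{count}, $\binom na\leq\mu\leq3^{a+o(n)}$. The function
$$-\beta\log\beta-(1-\beta)\log(1-\beta)-\beta\log3$$
is concave, vanishes at $0$, and is positive at $0.6$. Hence $a=o(n)$, so $\mu=2^{o(n)}$ and $|Px|=2^{o(n)}$. By \eqref{entropy}, some giant $D=D_i$, of degree $m$ say, has dimension $n-t$ with $t=o(n)$. By Clifford's theorem $D$ is an $H$-composition factor of $V$, and $L=L_i$ is normal in $H$. The group $H|_D$ normalizes $L|_D$, so it lies in $\pm S_m$ or $W_m$. Its order is thus at most $2^{n-t}(n-t)!$.

We first show that $R=O_3(L)$ is central in $L$. Put $U=[V,L]$ and $U_0=U^L$, so that $U/U_0\cong D$. As $L$ is perfect, $c_1(L)\subseteq U$. The induced map $R\to D$ is an $L$-equivariant homomorphism, and it is zero because $|Px|<|D|$. So $c_1:R\to U_0$ is a homomorphism.

Choose $Y=Y_j$ from Lemma \ref{tame} with its natural factor in $D$. Then $Y\leq L$ and $c_1(Y)=0$, so $[R,Y]\leq H^{(2)}$. By Proposition \ref{rigid}, $[R,Y]=[R,Y,Y]$ acts trivially on $\Delta_2$, and hence on $V(\Delta_2)$. This subspace has codimension $O(n/\log n)$, so it contains $[V,Y]$. Now $R$ acts on $U$ through an $L$-submodule of $\Hom(D,U_0)$. If this were nonzero, a linear form on $U_0$ would map it onto $D^*$. Then $[D^*,Y]$ would annihilate $[D,Y]$, giving $[D,Y,Y]=0$, which is false. So $R$ acts trivially on $U$.

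It follows that $c_1$ and the maps $g\mapsto(g-1)v$, for $v\in V(\Delta_2)$, are $L$-equivariant homomorphisms $R\to U$. They vanish on $[R,Y]$. The conjugates of $Y$ generate $L$, so they vanish on $[R,L]$. By Lemma \ref{displacement}(3), $[R,L]$ fixes $x$. It is normal in the transitive group $H$, so it is trivial.

Let $K$ be the kernel of $H$ on $D$. Then $[K,L]\leq R$, so $[K,L]=1$ by the three subgroups lemma. Since the Schur multiplier of $A_m$ has order $2$, the subgroup $A_m$ of $L|_D$ lifts to $L$. Suppose that a subgroup $\Alt(I)$ of this lift lies in $H^{(j)}$, where $|I|\geq7$ is prime to $6$. Then $V(\Delta_j)$ is the sum of a trivial module and at most one natural module of $\Alt(I)$, and the affine action has a fixed point. So $\Alt(I)\cap H^{(j+1)}$ is the stabilizer of a vector in $\F_3^I$, and it contains the alternating groups on the three level sets of that vector.

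Apply this for $j=1,\dots,6$, discarding $O(1)$ points at each stage. We obtain at most $3^6$ disjoint sets $I$, of sizes prime to $6$ and covering all but $O(1)$ of the $m$ points, with $\Alt(I)\leq H^{(7)}$. Let $Q$ be generated by one full cycle on each $I$. Then $\dim V^Q\leq t+O(1)$. The group $K$ centralizes $Q$ and acts trivially on $[V,Q]\cong[D,Q]$, and $\alpha(K)\leq C^tt!$. Lemma \ref{relative} gives $|Kx|\leq C^{t+1}t!$, whence
$$\frac12<\frac{|\Delta|}{2^nn!}\leq C^{t+1}\binom nt^{-1}.$$
For $t\geq1$ the right side is at most $(C^2t/n)^t=o(1)$. So $t=0$ and $V=D$.

Now $K\leq P$, and $c_1:K\to D$ is an equivariant homomorphism, which is zero because $|Px|<|D|$. By Lemma \ref{displacement}(3), $K$ fixes $x$, so $K=1$. As $|H|>2^nn!/2$, we must have $H\leq W_n$. Finally, $|\Delta|$ divides $2^nn!$ and exceeds half of it.
\end{proof}

\subsection{Construction of orbits}\label{s:construct}
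Here $p$ is any prime. The following lemma is an analogue for groups of Pezda's local-global principle \cite{pezda2}.

\begin{lemma}\label{glue}
Let $n\geq2$. Suppose that, for every prime $p$, the group $\Gamma$ has a subgroup $\Gamma_p$ of index at most $p^n$ that acts regularly in some $p$-adic system in $\Z_p^n$. Then there is a periodic orbit of order $|\Gamma|$ in $\Z^n$.
\end{lemma}

\begin{proof}
Let $(\Gamma_p,\Delta)$ be the system at $p$. Choose representatives $\gamma_i$ of $\Gamma/\Gamma_p$ and vectors $a_i\in\Z_p^n$ that are distinct modulo $p$. Define $\phi_p:\Gamma\to\Z_p^n$ by $\phi_p(\gamma_ih)=a_i+hx$. The coordinates of $\phi_p$ generate a subalgebra $\Acal_p\subseteq\Z_p^\Gamma$ of finite index, which splits as a product over the residue classes. Thus $\Acal_p$ consists of the functions $f$ such that $hx\mapsto f(\gamma h)$ is polynomial on $\Delta$ for every $\gamma\in\Gamma$. In particular it is stable under left translations. By Nakayama's lemma, the coordinates of any map sufficiently close to $\phi_p$ generate the same algebra.

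By the Chinese remainder theorem, choose $\phi:\Gamma\to\Z^n$ sufficiently close to $\phi_p$ for all $p\leq|\Gamma|$, with injective first coordinate. Only finitely many primes $p>|\Gamma|$ divide a difference of two distinct first coordinates, and we may take the second coordinate to be injective modulo each of them. Let $\Acal\subseteq\Z^\Gamma$ be the ring generated by the coordinates of $\phi$. Then $\Acal\otimes\Z_p$ is $\Acal_p$ for $p\leq|\Gamma|$ and $\Z_p^\Gamma$ otherwise. So $\Acal$ is stable under left translations, which means that they act on $\phi(\Gamma)$ by polynomial maps over $\Z$.
\end{proof}

Every finite subgroup of $\GL_n(\Z_p)$ has a regular orbit in $p\Z_p^n$. Note also that $t\mapsto t^{-1}$ agrees with a polynomial over $\Z_2$ on any finite subset of $\Z_2^\times=1+2\Z_2$, since the monic polynomial with that set of roots has unit constant term.

\begin{proposition}\label{lower}
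Let $n\geq35$, and let $k\leq3^n$ be a positive multiple of $2^{e_n}$. Then there is a periodic orbit of order $2^nn!\,k$ in $\Z^n$.
\end{proposition}

\begin{proof}
Let $D$ be the natural module of $S_n$ over $\F_2$. It has order $2^{e_n}$, and $W_n$ acts on it through $S_n$. Let $\Gamma$ be the product of $D\rtimes W_n$ and a cyclic group of order $k/2^{e_n}$. For $p\geq3$ take $\Gamma_p=W_n$, which has index $k$.

Let $v_1,\dots,v_n$ be the standard basis of $\F_2^n$. The images in $D$ of the vectors $v_i+v_n$, $i\leq n-2$, are independent and are permuted by $S_{n-2}$. Together with $W_{n-2}$ they generate a subgroup $\Gamma_2\cong(\Z/2)^2\wr S_{n-2}$ of index at most $16n(n-1)(3/2)^n\leq2^n$. This group acts on $(\Z_2^\times)^{n-2}$ by permuting the coordinates and applying the maps $t\mapsto\pm t^{\pm1}$ to them. The orbit of $(3,5,\dots,2n-3)$ is regular. Lemma \ref{glue} now applies.
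\end{proof}

\subsection{Orbits on affine spaces of large dimension}\label{s:global}
It remains to compare the information at $2$ and at $3$.

\begin{thm}{\ref{orders}}
Let $n$ be sufficiently large. An integer greater than $6^nn!/2$ is the order of a periodic orbit in $\Z^n$ if and only if it equals $2^nn!\,k$, where $k\leq 3^n$ is a multiple of $2^{e_n}$.
\end{thm}

\begin{proof}
Sufficiency is Proposition \ref{lower}. Let $\Omega\ni x$ be a periodic orbit with $|\Omega|>6^nn!/2$. The given maps generate a transitive group $G\leq\Sym(\Omega)$ that preserves congruences. For $j\in\{2,3,6\}$, let $\Omega_j$ be the class of $x$ modulo $j$, let $G_j$ be its stabilizer, and let $H_j$ be the group induced on it. Then $G_6=G_2\cap G_3$, and
\begin{equation}\label{classes}
k_j:=[G:G_j]\leq j^n,\qquad|\Omega|=k_j|\Omega_j|,\qquad|\Omega_j|>(6/j)^nn!/2.
\end{equation}
Thus $(H_j,\Omega_j)$ is a large $p$-adic system for each prime $p\mid j$. We must show that $|\Omega_3|=2^nn!$ and $2^{e_n}\mid k_3$. For this purpose we may replace $\Omega$ by the orbit of $x$ under $\langle G_2,G_3\rangle$, and $G$ by the group that $\langle G_2,G_3\rangle$ induces on it. This preserves the systems $(H_j,\Omega_j)$ and the relations \eqref{classes}, and it replaces $k_3$ by a divisor.

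As $G=\langle G_2,G_3\rangle$, the classes modulo $2$ and modulo $3$ can be listed so that the first contains $x$ and each later one meets an earlier one. Taking pointwise stabilizers in this order gives a subnormal series of $G_x$ whose factors embed in $(H_2)_x$ or $(H_3)_x$. By Lemma \ref{tame}(1), $G_x$ is thin for every threshold allowed in Section \ref{s:index}. Hence so is the kernel of $G_j\to H_j$. For $p=2,3$ put $P_p=O_p(H_p)$, and let $R_p\trianglelefteq G_p$ be its preimage. Then $R_p$ is thin as well.

\emph{Step 1: the prime $2$.} Proposition \ref{count} for $H_2$ gives
\begin{equation}\label{twogroup}
|P_2x|\geq3^{n-o(n)}
\end{equation}
and $\mu\leq2^{o(n)}(4/3)^n$. By \eqref{entropy}, $H_2$ has a giant of dimension at least $0.74n$. Let $M$ be its degree. The group $H_2^0/P_2$ embeds in $\prod S_{m_i}\times\GL_s(2)$, so $|H_2|_3\leq3^{n/2+o(n)}$. Taking $3$-parts in $k_2|\Omega_2|=|\Omega|$, we get
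\begin{equation}\label{threepart}
(k_2)_3\geq3^{-n/2-o(n)}|\Omega|_3.
\end{equation}
Also, Proposition \ref{count}(3) for $H_6$, at both primes, gives
\begin{equation}\label{radicals}
|O_3(H_6)|\leq2^{o(n)}\qquad\text{and}\qquad|O_2(H_6)|\leq2^{n+o(n)}.
\end{equation}

\emph{Step 2: $H_3\cong W_n$ and $|\Omega_3|=2^nn!$.} Let $a$, $h$ and $\mu$ now refer to $H_3$. By Proposition \ref{exact}, we need only exclude $a\geq0.6n$, so suppose that this holds. The stabilizer of $\Omega_6$ in $P_3$ has index at most $2^n$ and induces a normal $3$-subgroup of $H_6$. By \eqref{radicals}, $3^a\leq2^{n+o(n)}$, so $a\leq0.64n$. Hence $\mu\geq\binom na\geq2^{0.9n}$. Proposition \ref{count} gives $h\mu\leq3^{a+o(n)}$ and $|\Omega|_3\geq3^{a+n/2-o(n)}/h$. With \eqref{threepart}, this yields
\begin{equation}\label{odd}
(k_2)_3\geq2^{0.9n-o(n)}.
\end{equation}

Take the threshold $\theta=0.45n$. By (G3), $A_M$ is the only composition factor of $G_2$ that is not thin. By \eqref{radicals}, \eqref{entropy} and Proposition \ref{count}(1), the $3$-adic system $(H_6,\Omega_6)$ has a giant of dimension at least $n/2-o(n)$. So the image $Y$ of $G_6^\#$ in $H_3$ is nontrivial. Since $Y^\#=Y$, this perfect group lies in $H_3^0$ and acts trivially on every module of dimension less than $0.44n$ over $\F_3$. It therefore acts nontrivially on some giant $D_i$ of $H_3$ with $d_i\geq0.44n$, and $\dim[D_i,Y]\geq0.44n$.

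As $0.6n\leq a\leq0.64n$, the giant $D_i$ is translated, and no other composition factor is this large. Hence $Y\leq L_i$, and $[P_3,Y]$ contains elements inducing all translations by $[D_i,Y]$. So the orbit of $x$ under $[P_3,Y]$ has at least $3^{0.44n}$ points. If $[R_3,G_6^\#]$ lay in $G_2$, it would induce a normal $3$-subgroup of $H_6$ with this orbit, contrary to \eqref{radicals}.

We may thus apply Proposition \ref{transfer} to $G_6\leq G_2\leq G$ and $R_3$. By (G3), $k_2$ is divisible by a prime power $q^d$ with $d\geq0.73n$. Since $k_2\leq2^n<3^{0.73n}$, we have $q=2$. Together with \eqref{odd}, this contradicts $k_2\leq2^n$.

\emph{Step 3: $2^{e_n}$ divides $k_3$.} Now take $\theta=n/(\log n)^{2/3}$. By Step 2, $A_n$ is the only composition factor of $G_3$ that is not thin. Let $J$ be the image of $G_6$ in $H_2$, which has index at most $3^n$. Choose $Q\leq J$ by Lemma \ref{tame}(3). The groups $Y_j$ there satisfy $Y_j^\#=Y_j$, so $Q\leq J^\#$.

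Suppose that $[R_2,G_6^\#]\leq G_3$. Then $[P_2,J^\#]$ induces a normal $2$-subgroup of $H_6$. By \eqref{radicals}, the orbit of $x$ under $[P_2,Q]$ has at most $2^{n+o(n)}$ points. Since $P_2=[P_2,Q]C_{P_2}(Q)$ with the first factor normal, Lemma \ref{tame}(3) gives $|P_2x|\leq2^{n+o(n)}$. This contradicts \eqref{twogroup}.

Proposition \ref{transfer} therefore applies to $G_6\leq G_3\leq G$ and $R_2$. So $k_3$ is divisible by a prime power $q^d$ such that $A_n$ is a section of $\GL_d(q)$. By (G3) we have $d\geq n-2$, and hence $q\leq3$. If $q=3$, then $|\Omega|=2^nn!\,k_3$ has $3$-part at least $3^{3n/2-o(n)}$, and \eqref{threepart} contradicts $k_2\leq2^n$. Thus $q=2$, and (G3) gives $d\geq e_n$.
\end{proof}

\subsection{Orbits on the plane}\label{s:plane}
The last theorem needs only Lemmas \ref{displacement} and \ref{glue}.

\begin{thm}{\ref{plane}}
We have $B(2)=192$.
\end{thm}

\begin{proof}
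Let $\Gamma\leq W_4$ be the group of signed permutations with an even number of sign changes. It has order $192$, and we check the hypothesis of Lemma \ref{glue}. For $p\geq5$ use a dihedral subgroup of order $8$, which has index $24$ and embeds in $\GL_2(\Z)$. For $p=3$ identify $\Z^4$ with the quaternions $\Z\langle1,i,j,k\rangle$. The left multiplications by $i$ and $j$ and the cyclic permutation of $i,j,k$ generate a subgroup $\SL_2(3)$ of index $8$. It embeds in $\GL_2(\Z_3)$, since the Hurwitz order splits at $3$.

For $p=2$ use the stabilizer of a coordinate line, which has index $4$ and is isomorphic to $W_3\cong S_4\times\Z/2$. This group acts on
$$\{t\in(\Z_2^\times)^3:t_1t_2t_3=1\}\cong(\Z_2^\times)^2$$
by permutations, even sign changes and simultaneous inversion, and the orbit of $(3,5,1/15)$ is regular. Hence $B(2)\geq192$.

Suppose that there is a larger orbit, containing $x=0$ say. The class of $x$ modulo $2$ gives a transitive $2$-adic system $(H,\Delta)$ with $|\Delta|>48$, so $|\Delta_2|>12$. By Lemma \ref{displacement}(3), we must have $V(\Delta_2)=\F_2^2$, and the group induced on $\Delta_2$ is an extension of $\GL_2(2)$ by a normal elementary abelian subgroup $N$ of order $4$. In particular $\Delta\neq\Delta_2$, so the affine action of $H$ induces all of $\AGL_2(2)$.

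If $F$ represents an element of $H$, then $f(y)=F(2y)/2$ is invertible and affine modulo $2$, and has degree at most $2$ modulo $4$. These maps form a group modulo $4$. Its elements that are trivial modulo $2$ are the maps $y+2\xi(y)$, where $\xi$ runs over an $\AGL_2(2)$-invariant space $\Xi$ of polynomial vector fields of degree at most $2$ over $\F_2$. Such an $f$ represents an element of $N$. So the polynomial map $(f(f(y))-y)/4$, which reduces to $\xi+d\xi\cdot\xi$, vanishes on $\frac12\Delta_2$. An element of order $3$ acts nontrivially on $V(\frac12\Delta_2)$ by Lemma \ref{displacement}(2), so this space is $\F_2^2$. Therefore $\xi+d\xi\cdot\xi$ and its derivative vanish at $0$.

It follows that $\Xi$ contains no nonzero constant. The coefficient of $y_1y_2$ in $\xi\in\Xi$ is a second difference of $\xi$, so it lies in $\Xi$ and is zero. Thus $d\xi$ is a constant matrix, and $(d\xi)^2=d\xi$. The matrices $d\xi$ form a vector space of idempotents, so they commute. There are at least four of them, since $N$ acts faithfully on $T_2(\Delta_2)$ through $1+2\,d\xi$. Hence one of them has rank $1$. But its conjugates under $\GL_2(2)$ do not all commute. This contradiction proves that $B(2)\leq192$.
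\end{proof}

\end{document}
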